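\documentclass[11pt,a4paper]{amsart}
\usepackage{fullpage,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\gr}{gr}
\newcommand{\uHom}{\underline{\mathrm{Hom}}}
\newcommand{\Com}{{\mathcal C}om}
\newcommand{\B}{\mathsf{B}}

\begin{document}
\title{A direct proof that iterated bar complexes compute $E_n$-homology with coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fresse and Ziegenhagen showed that a twisted $n$-fold bar complex computes the $E_n$-homology and $E_n$-cohomology of a commutative algebra with coefficients in a symmetric bimodule. We give a short elementary proof, based on an explicit resolution and a change of ground ring. The case of trivial coefficients is not assumed.
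\end{abstract}

\maketitle

\section*{Introduction}

The $E_n$-operads are chain models of the operads of little $n$-cubes, and their algebras interpolate between associative and commutative algebras. A commutative algebra $A$ is an $E_n$-algebra for every $1\le n\le\infty$, so it has a Quillen homology and cohomology for each $n$. Fresse \cite{Fre11} identified the homology with trivial coefficients with that of the $n$-fold bar complex of Eilenberg and Mac Lane \cite{EM53}, up to a shift. Fresse and Ziegenhagen \cite{FZ} then allowed any symmetric bimodule $M$ as coefficients. They obtained
\[
H_*^{E_n}(A;M)\cong H_*(M\otimes\Sigma^{-n}B^n(A),\partial_\theta)
\]
for an explicit twisting differential $\partial_\theta$, and a similar formula in cohomology. Their proof lifts the twisted differential recursively to the Barratt--Eccles operad and controls the lift with complete graphs. It then constructs a model category in which to compare the result with the operadic bar construction. It also needs the acyclicity theorem of \cite{Fre11}, which rests on Koszul duality of operads.

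We replace all of these steps, including the input from \cite{Fre11}, by two explicit maps. Let $R=A_+$ be $A$ with a unit adjoined, let $Q\to A$ be a cellular resolution of $A$ as an $E_n$-algebra, and put $J(Q)=\ker(R\otimes Q_+\to R)$. We define a right $E_n$-module $K$, spanned by pairs of a tree and a Barratt--Eccles simplex, and show that there are chain homotopy equivalences
\[
R\otimes_{U_{E_n}(Q)}\Omega^1_{E_n}(Q)\ \longleftarrow\ K\circ_{E_n}J(Q)\ \longrightarrow\ \Sigma^{-n}B^n_R(J(A)).
\]
For the left map we fix the simplex, and the trees cancel in pairs. For the right map we fix the tree, and the simplices retract onto a product. The target is the ordinary iterated bar complex over the ground ring $R$. The twist $\partial_\theta$ appears when the product of $J(A)$ is written out.

Both constructions have precedents. The condition defining $K$ is adapted from Berger's cells of the Barratt--Eccles operad \cite{Be97} and their counterpart for trees in \cite[\S4]{Fre11}. We use it to define a subcomplex of a tensor product, so that no differential has to be lifted. Related acyclicity results for complexes of trees are proved in \cite{LR11,Fre10}. Passing to an augmented algebra over $R$ is a classical device of Andr\'e--Quillen theory; see \cite{Qu70,Ba99}. Derived $E_n$-indecomposables have been compared with iterated bar constructions in topological and $\infty$-categorical settings in \cite{BM11,Fra13,GKRW}, and $E_n$-homology with coefficients has been compared with higher Hochschild homology in \cite{GTZ,Zi14}. None of these comparison or acyclicity theorems is used below. Beyond the definitions, we need only the Eilenberg--Zilber theorem and basic homological algebra.

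\subsection*{Plan}
Section~\ref{sec:results} recalls the twisted complex and states the theorem. Section~\ref{sec:K} constructs $K$ and proves its two properties. Section~\ref{sec:Quillen} changes the ground ring and concludes.

\subsection*{Conventions}
The ground ring $k$ is any commutative unital ring. Differential graded (dg) modules are $\mathbb Z$-graded, with differentials of degree $-1$. Algebras have no unit unless we say so, and $A_+=k\oplus A$. Operads and their modules are indexed by nonempty finite sets. We write $\circ$ for the composition product, $I$ for its unit, and $L\circ_{E_n}X$ for the relative composite of a right module $L$ with an algebra $X$, as in \cite{Fre09}. Thus $I\circ_{E_n}X$ is the module of indecomposables of $X$. If $X$ is an algebra over a unital commutative dg algebra $R$, its tensor powers are taken over $R$.

As in \cite{FZ}, the operad $E_n$ is the $n$th stage of the Barratt--Eccles operad; see \cite{Be97,BF04}. For a sequence $w=(\sigma_0,\dots,\sigma_l)$ of linear orders on a finite set $S$ and distinct $e,f\in S$, let $\mu_w(e,f)$ count how often the relative order of $e$ and $f$ changes along $w$. The sequences with all $\mu_w(e,f)<n$ are the simplices of a simplicial set $W_n(S)$, whose faces omit a term and whose degeneracies repeat one. Its normalized chain complex is $E_n(S)$. Composition is the Eilenberg--Zilber shuffle map followed by termwise substitution of orders. The augmentations define an operad morphism $\epsilon\colon E_n\to\Com$.

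\section{The results}\label{sec:results}

Let $A$ be a commutative dg algebra and $M$ a symmetric $A$-bimodule, that is, a dg $A_+$-module. Choose any cofibrant replacement $\pi\colon Q\to A$ of $E_n$-algebras. By definition,
\[
H^{E_n}_*(A;M)=H_*\bigl(M\otimes_{U_{E_n}(Q)}\Omega^1_{E_n}(Q)\bigr),\qquad
H_{E_n}^*(A;M)=H^*\bigl(\Der_{E_n}(Q,M)\bigr).
\]
Here the enveloping algebra $U_{E_n}(Q)$ acts on $M$ through $U_{\Com}(A)=A_+$, and the module of K\"ahler differentials represents derivations: $\Der_{E_n}(Q,M)=\uHom_{U_{E_n}(Q)}(\Omega^1_{E_n}(Q),M)$.

Let $C$ be a commutative algebra over a unital commutative dg algebra $R$. Its bar complex is $B_R(C)=\bigoplus_{l\ge1}(\Sigma C)^{\otimes_R l}$, with the internal differential plus
\begin{equation}\label{eq:bar}
[c_1|\cdots|c_l]\longmapsto\sum_{i=1}^{l-1}(-1)^{i+|c_1|+\dots+|c_i|}[c_1|\cdots|c_ic_{i+1}|\cdots|c_l].
\end{equation}
It is commutative under the shuffle product, so the construction can be iterated. We omit $R$ from the notation when $R=k$. For finite $n$, unwinding the definition gives
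\[
B^n_R(C)=\bigoplus_t\ t\otimes C^{\otimes_R r(t)}.
\]
The sum is over \emph{$n$-level trees}: finite planar rooted trees $t$ with the root at level $0$ and all $r(t)$ leaves at level $n$. The symbol $t$ stands for the suspension symbols, one for each edge, listed depth first and from left to right. All our signs refer to expressions in which this symbol has been moved to the front. Let $s_i\ge1$ be the position in the list of the edge ending at the $i$th leaf.

The differential of $B^n_R(C)$ is the internal differential plus a signed sum of all \emph{fusions}. A fusion identifies two adjacent siblings. If they are leaves, it multiplies their labels. Otherwise it shuffles their two lists of children, each child keeping its subtree, and there is one fusion for each shuffle. Apart from the Koszul sign for permuting labels, the signs do not depend on the labels. We need only one of them: by \eqref{eq:bar}, the fusion of the leaves $i$ and $i+1$ has sign $(-1)^{s_i}$.

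\begin{defn}[{\cite[Definition 1.2]{FZ}}]\label{def:theta}
If the $i$th leaf of $t$ has a sibling, let $t\setminus i$ be the tree with that leaf removed. For $u\in A_+$ and $a_1,\dots,a_r\in A$ put
\[
D_i(t\otimes u\otimes a_1\otimes\dots\otimes a_r)=(-1)^{|a_i|(|a_1|+\dots+|a_{i-1}|)}\,(t\setminus i)\otimes ua_i\otimes a_1\otimes\cdots\widehat{a_i}\cdots\otimes a_r.
\]
The leaves with a given parent form an interval $[p,q]$. Summing over these intervals, set
\[
\partial_\theta=\sum_{[p,q],\ p<q}\bigl((-1)^{s_p-1}D_p+(-1)^{s_q}D_q\bigr).
\]
We add $\partial_\theta$ to the differential of $A_+\otimes B^n(A)$ and write
\[
B^{[n]}(A)=\Sigma^{-n}(A_+\otimes B^n(A),\partial_\theta).
\]
\end{defn}

For $n=\infty$, both $\Sigma^{-n}B^n_R(C)$ and $B^{[n]}(A)$ are defined as colimits along the suspension maps, which add an edge below the root. Proposition~\ref{prop:twist} will show in passing that the twisted differential has square zero and commutes with these maps.

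\begin{thm}[{\cite[Theorem 1.3]{FZ}}]\label{thm:main}
Let $1\le n\le\infty$, and let $A$ be a commutative dg algebra whose underlying dg $k$-module is cofibrant. For every symmetric dg $A$-bimodule $M$,
\[
H_*^{E_n}(A;M)\cong H_*\bigl(M\otimes_{A_+}B^{[n]}(A)\bigr)
\quad\text{and}\quad
H^*_{E_n}(A;M)\cong H^*\bigl(\uHom_{A_+}(B^{[n]}(A),M)\bigr).
\]
\end{thm}

The proof is concluded at the end of Section~\ref{sec:Quillen}.

\section{From iterated bar complexes to a resolution}\label{sec:K}

\subsection*{Reminder on the bar module}

Until Proposition~\ref{prop:K} we take $n$ finite. An \emph{$S$-tree} $c$ is an $n$-level tree together with a surjection from $S$ onto its leaves. Thus the leaves are labelled by the blocks of a partition of $S$. The degree of $c$ is its number of edges minus $n$, which is nonnegative.

Let $\B(S)$ be the complex with the $S$-trees as a basis and with the fusion differential of $\Sigma^{-n}B^n$, labels being multiplied by taking their union. Precomposition with surjections makes $\B$ a right $\Com$-module, and hence a right $E_n$-module. This is the bar module of \cite{Fre11}. It encodes the description in Section~\ref{sec:results}: for a commutative algebra $C$ over $R$,
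\[
\B\circ_{E_n}C=\B\circ_{\Com}C=\Sigma^{-n}B^n_R(C).
\]
Let $T(S)$ be spanned by the $S$-trees with one element on each leaf, with zero differential.

For distinct $e,f\in S$, let $h_c(e,f)$ be the number of edges shared by the paths from the root to $e$ and to $f$. It equals $n$ if they lie on the same leaf. Otherwise $c$ orders $e$ and $f$ from left to right. A fusion of two siblings raises $h_c(e,f)$ by one if the path to $e$ passes through one of them and the path to $f$ through the other. For every other pair it changes neither $h_c(e,f)$ nor the order.

\subsection*{The module of compatible pairs}

\begin{defn}
An $S$-tree $c$ and a simplex $w=(\sigma_0,\dots,\sigma_l)$ of $W_n(S)$ are \emph{compatible} if, for all $e,f$ on different leaves,
\begin{equation}\label{eq:comp1}
\text{the order of $e$ and $f$ changes at most $h_c(e,f)$ times along $\sigma_0,\dots,\sigma_l,c$.}
\end{equation}
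Equivalently, for all $e\ne f$,
\begin{equation}\label{eq:comp2}
h_c(e,f)\ge\mu_w(e,f),\ \text{ and if equality holds, then $c$ and $\sigma_l$ order $e,f$ alike.}
\end{equation}
Let $K(S)\subset\B(S)\otimes E_n(S)$ be the span of the tensors $c\otimes w$ with $c$ and $w$ compatible.
\end{defn}

Condition \eqref{eq:comp1} is preserved by faces and degeneracies of $w$, and condition \eqref{eq:comp2} is preserved by fusions of $c$. So $K(S)$ is a subcomplex.

The complexes $\B(S)\otimes E_n(S)$ form a right $E_n$-module: for $w'\in E_n(S')$ and $e\in S$, set $(c\otimes w)\circ_e w'=c'\otimes(w\circ_e w')$, where $c'$ is $c$ with the element $e$ replaced by all of $S'$. This action preserves $K$. Indeed, two elements on different leaves of $c'$ come from two elements on the same two leaves of $c$. In each simplex occurring in $w\circ_ew'$, their sequence of relative orders is the corresponding sequence in $w$ with some terms repeated.

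The action also preserves the degree of the tree. We write $\gr K$ for the right $E_n$-module $K$ equipped with only the differential of the simplex factor. There are three morphisms of right $E_n$-modules
\[
\eta\colon K\to I,\qquad \varepsilon\colon K\to\B,\qquad \iota\colon T\circ E_n\to\gr K.
\]
The first is the projection onto arity one, where $K$ is $k$. The second is $c\otimes w\mapsto\epsilon(w)c$. The third sends a generator $c\in T(S)$ to $c\otimes(\sigma_c)$, where $\sigma_c$ is the left-to-right order on $S$.

\subsection*{Fixing the simplex}

\begin{lemma}\label{lem:simplex}
Let $|S|\ge2$ and let $w=(\sigma_0,\dots,\sigma_l)$ be a simplex of $W_n(S)$. The subcomplex $\B_w\subset\B(S)$ spanned by the trees compatible with $w$ is acyclic.
\end{lemma}

\begin{proof}
Let $m<n$ be the largest value of $\mu_w$. Among the elements that belong to a pair attaining this value, let $e$ be the last for $\sigma_l$. Then $P=\{f\ne e:\mu_w(e,f)=m\}$ is nonempty, and all its elements precede $e$ in $\sigma_l$.

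Let $c\setminus e$ be obtained from an $S$-tree $c$ by erasing $e$, together with the branch that leads only to $e$ if there is one. Filter $\B_w$ by the degree of $c\setminus e$. A fusion of the erased branch with a neighbour leaves $c\setminus e$ unchanged, and every other fusion lowers its degree. The associated graded complex is therefore a direct sum of complexes $G_b$, where $G_b$ is spanned by the compatible trees $c$ with $c\setminus e=b$. The filtration is finite, so it suffices to show that each nonzero $G_b$ is acyclic.

We first list a basis of $G_b$. By \eqref{eq:comp2}, in a compatible tree the paths to $e$ and to all elements of $P$ pass through the same vertex $z$ of level $m$. This vertex belongs to $b$ and is determined by $b$. Let $z_1,\dots,z_q$ be its children in $b$, and let $z_p$ be the last one that leads to an element of $P$. Condition \eqref{eq:comp2} for the pairs $\{e,f\}$ with $f\in P$ says exactly that
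\begin{equation}\label{eq:position}
\text{the path to $e$ passes through $z$ and continues through $z_p$ or to its right.}
\end{equation}
Given \eqref{eq:position}, the remaining conditions depend only on $b$. This is clear for pairs not containing $e$. For a pair $\{e,g\}$ with $\mu_w(e,g)<m$, either the path to $g$ passes through $z$ and the condition holds, or it does not and both $h_c(e,g)$ and the order are determined by $z$ and $g$. Since $G_b\ne0$, these remaining conditions all hold. Thus $G_b$ is spanned by all the ways of inserting $e$ in $b$ that satisfy \eqref{eq:position}.

Let $N$ consist of $z_p,\dots,z_q$ and all their descendants in $b$. For $y\in N$ define two insertions:
\begin{itemize}
\item $\rho_y$ attaches a new branch for $e$ to the parent of $y$, immediately to the right of $y$;
\item $\lambda_y$ attaches a new branch for $e$ to $y$, to the left of all its children, or adds $e$ to the label of $y$ if $y$ is a leaf.
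\end{itemize}
Every insertion satisfying \eqref{eq:position} occurs exactly once in this list. In $G_b$, the differential of $\rho_y$ fuses the new branch with $y$, and with the next sibling $y^+$ of $y$ if there is one. The fusions with $y$ give $\lambda_y$ and the trees $\rho_x$ for the children $x$ of $y$, and likewise for $y^+$. Hence
\[
d\rho_y\equiv\pm\lambda_y\pm\lambda_{y^+}\quad\text{modulo the span of the $\rho_x$, $x\in N$,}
\]
where the second term is absent if $y^+$ does not exist. This system is triangular with diagonal entries $\pm1$. So the elements $\rho_y$ and $d\rho_y$, for $y\in N$, form a basis of $G_b$, and $G_b$ is acyclic.
\end{proof}

\begin{remark}
The following picture explains the lemma but is not needed. The $S$-trees index the Fox--Neuwirth cells \cite{FN62} of $(\mathbb R^n)^S$, with points allowed to coincide. Condition \eqref{eq:comp2} asks that the points $e$ and $f$ agree in their first $\mu_w(e,f)$ coordinates and satisfy a weak inequality in the next. These conditions define a closed convex cone which is not a linear subspace, and such a cone has no Borel--Moore homology.
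\end{remark}

\subsection*{Fixing the tree}

\begin{lemma}\label{lem:tree}
Let $c$ be an $S$-tree with labels $S_1,\dots,S_r$ from left to right, and let $W_c\subset W_n(S)$ consist of the simplices compatible with $c$. Concatenation of orders is a homotopy equivalence
\[
W_n(S_1)\times\dots\times W_n(S_r)\longrightarrow W_c.
\]
\end{lemma}

\begin{proof}
Restriction to the blocks is a left inverse. The other composite replaces each order $\sigma$ by the concatenation $\bar\sigma$ of its restrictions to $S_1,\dots,S_r$. As in the usual contraction of Berger's cells, the simplices
\[
(\sigma_0,\dots,\sigma_j,\bar\sigma_j,\dots,\bar\sigma_l),\qquad 0\le j\le l,
\]
define a homotopy between this composite and the identity, provided that they lie in $W_c$. For $e,f$ in the same block, the number of changes of order is the same as in $(\sigma_0,\dots,\sigma_l)$. For $e,f$ in different blocks, every $\bar\sigma_i$ orders them as $c$ does. The number of changes in \eqref{eq:comp1} is then that of $\sigma_0,\dots,\sigma_j,c$, which is at most $h_c(e,f)<n$.
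\end{proof}

\subsection*{The resolution}

Adding an edge below the root preserves the degree of an $S$-tree and raises every $h_c(e,f)$ by one. It therefore embeds $T$, $\B$ and $K$ in their analogues for $n+1$, and it commutes with $\eta$, $\varepsilon$ and $\iota$. For $n=\infty$ we define all these objects and maps by taking unions.

Call a right $E_n$-module $L$ \emph{$\Sigma$-free} if each $L(r)$ is a nonnegatively graded complex of free $k[\Sigma_r]$-modules.

\begin{proposition}\label{prop:K}
For $1\le n\le\infty$, the maps $\eta\colon K\to I$ and $\iota\colon T\circ E_n\to\gr K$ are quasi-isomorphisms of $\Sigma$-free right $E_n$-modules.
\end{proposition}

\begin{proof}
Let $n$ be finite. Filtering $K(S)$ by the dimension of the simplex gives the associated graded complex $\bigoplus_w\B_w\otimes w$, with $w$ nondegenerate. By Lemma~\ref{lem:simplex}, $K(S)$ is acyclic for $|S|\ge2$. This proves that $\eta$ is a quasi-isomorphism. The map $\iota$ is the direct sum, over all $S$-trees $c$, of the maps
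\[
c\otimes E_n(S_1)\otimes\dots\otimes E_n(S_r)\longrightarrow c\otimes N_*(W_c)
\]
given by the Eilenberg--Zilber map followed by concatenation, where $N_*$ denotes normalized chains. These are quasi-isomorphisms by Lemma~\ref{lem:tree}. The case $n=\infty$ follows because homology commutes with increasing unions. For every $n$, the symmetric groups permute the bases of all four modules freely, because they act freely on linear orders.
\end{proof}

\section{From the resolution to Quillen homology}\label{sec:Quillen}

In this section $1\le n\le\infty$. An \emph{equivalence} of dg $R$-modules means an $R$-linear chain homotopy equivalence.

\subsection*{Reminder on cellular algebras}

Let $R$ be a unital commutative dg algebra. We include proofs of two standard facts; compare \cite[Chapter 15]{Fre09}. A \emph{triangular decomposition} of a dg $R$-module is a decomposition $C=\bigoplus_\alpha C_\alpha$ of graded $R$-modules, indexed by a well-ordered set, such that $dC_\alpha\subset\bigoplus_{\beta\le\alpha}C_\beta$. We write $\gr C$ for $C$ equipped with the diagonal part of $d$.

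\begin{lemma}\label{lem:triangular}
Let $f\colon C\to C'$ be a morphism of dg $R$-modules with triangular decompositions, such that $f(C_\alpha)\subset C'_\alpha$ for all $\alpha$. If $f\colon\gr C\to\gr C'$ is an equivalence, so is $f\colon C\to C'$.
\end{lemma}

\begin{proof}
The cone $Z$ of $f$ has a triangular decomposition, and $\gr Z$ has a contraction $h$. Replacing $h$ by its diagonal part, we may assume that it preserves each $Z_\alpha$. Then $dh+hd=1-\nu$ on $Z$, where $\nu$ strictly lowers the index. By well-ordering, each element is killed by some power of $\nu$. So $1-\nu$ is a null-homotopic automorphism of $Z$, and $Z$ is contractible.
\end{proof}

An $E_n$-algebra $X$ over $R$ is \emph{cellular} if, as a graded algebra, it is free on a well-ordered set of homogeneous generators, and the differential of each generator lies in the subalgebra generated by the earlier ones. Let $V$ be the free graded $k$-module on the generators. For any right $E_n$-module $L$ we then have, as graded $R$-modules,
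\begin{equation}\label{eq:cell}
L\circ_{E_n}X=R\otimes\bigoplus_{r\ge1}L(r)\otimes_{\Sigma_r}V^{\otimes r}.
\end{equation}
Decompose this sum according to the multiset of generators that occur. Finite multisets are well-ordered by comparing multiplicities at the largest generator where they differ. Differentiating a generator replaces it by earlier ones, which lowers the multiset. The decomposition is therefore triangular, and its diagonal differential comes from $R$ and $L$ alone.

\begin{lemma}\label{lem:invariance}
If $X$ is cellular and $L\to L'$ is a quasi-isomorphism of $\Sigma$-free right $E_n$-modules, then $L\circ_{E_n}X\to L'\circ_{E_n}X$ is an equivalence.
\end{lemma}

\begin{proof}
Each $L(r)\to L'(r)$ is a quasi-isomorphism of bounded below complexes of free $k[\Sigma_r]$-modules, hence an equivariant homotopy equivalence. Apply Lemma~\ref{lem:triangular} to \eqref{eq:cell}.
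\end{proof}

From now on $A$ is as in Theorem~\ref{thm:main}. We take the cofibrant replacement $\pi\colon Q\to A$ provided by the small object argument, which is cellular over $k$. By \eqref{eq:cell} with $L=E_n$, the $k$-module $Q$ has a basis of tensors $w\otimes v_1\otimes\dots\otimes v_r$, with $w$ running over orbit representatives of nondegenerate simplices. Its differential strictly lowers the pair consisting of the multiset and the dimension of $w$, in the lexicographic order. So $Q$ is a cofibrant dg $k$-module. Since $A$ is also cofibrant,
\begin{equation}\label{eq:pi}
\pi\colon Q\to A\ \text{ is a chain homotopy equivalence over $k$.}
\end{equation}

\subsection*{The change of ground ring}

Put $R=A_+$. Allowing $S=\emptyset$ in the definition of $E_n(S)$ gives an operad $E_n^+$ with $E_n^+(\emptyset)=k$, in which composing with the empty order deletes an input. Its algebras are the unital $E_n$-algebras. If $X$ is an $E_n$-algebra over $R$, then $R\oplus X$ is the unital $E_n$-algebra freely generated by the algebra $X$: inputs from $R$ are deleted and act as scalars. Every unital $E_n$-algebra over $R$ with an augmentation to $R$ is of this form, with $X$ the augmentation ideal. The same holds over $k$.

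For any morphism $\pi\colon Y\to A$ of $E_n$-algebras over $k$, define
\[
J(Y)=\ker\bigl(R\otimes Y_+\to R,\ u\otimes y\mapsto u\,\pi(y)\bigr),\qquad
\delta y=1\otimes y-\pi(y)\otimes1\quad(y\in Y).
\]
This is an $E_n$-algebra over $R$, which acts on the left factor. There is a natural isomorphism of dg $R$-modules
\begin{equation}\label{eq:delta}
R\otimes Y\xrightarrow{\ \cong\ }J(Y),\qquad u\otimes y\mapsto u\,\delta y.
\end{equation}

\begin{proposition}\label{prop:J}
The algebra $J(Q)$ is cellular over $R$, and $I\circ_{E_n}J(Q)\cong R\otimes_{U_{E_n}(Q)}\Omega^1_{E_n}(Q)$.
\end{proposition}

\begin{proof}
A morphism $g\colon J(Q)\to X$ of $E_n$-algebras over $R$ is the same as a morphism $R\otimes Q_+\to R\oplus X$ of augmented unital algebras. By extension of scalars, this is the same as a morphism of $E_n$-algebras over $k$
\[
(\pi,g\delta)\colon Q\longrightarrow R\oplus X
\]
with first component $\pi$. This bijection also holds with differentials forgotten. A graded morphism of the last kind is freely determined by its second component on the generators $v$ of $Q$. Hence $J(Q)$ is free on the elements $\delta v$. The same argument applies to the subalgebra $Q_{<v}$ generated by the generators before $v$. As $d\delta v=\delta dv\in J(Q_{<v})$, the algebra $J(Q)$ is cellular.

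Now let $X$ be any dg $R$-module, with all operations of arity at least two equal to zero. The morphisms $J(Q)\to X$ are then the $R$-linear chain maps $I\circ_{E_n}J(Q)\to X$. On the other hand, $R\oplus X$ is the commutative square-zero extension of $R$. The lifts of $\pi$ to it are thus the chain maps $Q\to X$ that are derivations, or equivalently the $R$-linear chain maps $R\otimes_{U_{E_n}(Q)}\Omega^1_{E_n}(Q)\to X$. The Yoneda lemma gives the isomorphism.
\end{proof}

The algebra $J(A)$ is the kernel of the multiplication $R\otimes R\to R$, and it is commutative.

\begin{proposition}\label{prop:twist}
Applying \eqref{eq:delta} at every leaf gives an isomorphism of dg $R$-modules
\[
B^{[n]}(A)\cong\Sigma^{-n}B^n_R(J(A)).
\]
\end{proposition}

\begin{proof}
Let $n$ be finite. The resulting isomorphism of graded modules $R\otimes B^n(A)\cong B^n_R(J(A))$ respects the internal differentials. It also respects the fusions of vertices other than leaves, since these only permute the labels. For the leaves, we compute in $R\otimes R$ that
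\[
\delta a\cdot\delta b=\delta(ab)-a\,\delta b-(-1)^{|a||b|}\,b\,\delta a.
\]
So the signed fusion of the leaves $i,i+1$ in $B^n_R(J(A))$ corresponds to the same term in $R\otimes B^n(A)$ plus $(-1)^{s_i-1}(D_i+D_{i+1})$. On an interval $[p,q]$ of sibling leaves with $p<q$ we have $s_{i+1}=s_i+1$, and the extra terms telescope:
\[
\sum_{i=p}^{q-1}(-1)^{s_i-1}(D_i+D_{i+1})=(-1)^{s_p-1}D_p+(-1)^{s_q}D_q.
\]
Their total is $\partial_\theta$. The isomorphisms commute with adding an edge below the root, which gives the case $n=\infty$.
\end{proof}

\subsection*{The proof of the comparison theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider the morphisms of dg $R$-modules
\[
I\circ_{E_n}J(Q)\ \xleftarrow{\ \phi\ }\ K\circ_{E_n}J(Q)\ \xrightarrow{\ \psi\ }\ \B\circ_{E_n}J(A),
\]
where $\phi$ is induced by $\eta$, and $\psi$ by $\varepsilon$ and $J(\pi)$. By Propositions~\ref{prop:J} and~\ref{prop:twist}, the two ends are $R\otimes_{U_{E_n}(Q)}\Omega^1_{E_n}(Q)$ and $B^{[n]}(A)$. Since $J(Q)$ is cellular, $\phi$ is an equivalence by Proposition~\ref{prop:K} and Lemma~\ref{lem:invariance}.

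The degree of the tree gives triangular decompositions of the source and target of $\psi$, and $\psi$ preserves them. Composing the map induced by $\iota$ with $\gr\psi$ gives
\[
T\circ J(Q)=(T\circ E_n)\circ_{E_n}J(Q)\longrightarrow(\gr K)\circ_{E_n}J(Q)\xrightarrow{\ \gr\psi\ }T\circ J(A).
\]
The first arrow is an equivalence, again by Proposition~\ref{prop:K} and Lemma~\ref{lem:invariance}. The composite is $T\circ J(\pi)$. Under \eqref{eq:delta} it is the direct sum, over all trees $t$, of shifts of $R\otimes\pi^{\otimes r(t)}$, so it is an equivalence by \eqref{eq:pi}. Hence $\gr\psi$ is an equivalence, and by Lemma~\ref{lem:triangular} so is $\psi$.

We have obtained an $R$-linear chain homotopy equivalence
\[
R\otimes_{U_{E_n}(Q)}\Omega^1_{E_n}(Q)\simeq B^{[n]}(A).
\]
The functors $M\otimes_R-$ and $\uHom_R(-,M)$ preserve such equivalences. They take the left side to $M\otimes_{U_{E_n}(Q)}\Omega^1_{E_n}(Q)$ and $\Der_{E_n}(Q,M)$, respectively. This proves both assertions.
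\end{proof}

\begin{thebibliography}{GKRW}

\bibitem[Ba99]{Ba99}
Maria Basterra, \emph{Andr\'e--Quillen cohomology of commutative $S$-algebras}, J. Pure Appl. Algebra \textbf{144} (1999), 111--143.

\bibitem[BM11]{BM11}
Maria Basterra, Michael Mandell, \emph{Homology of $E_n$ ring spectra and iterated $THH$}, Algebr. Geom. Topol. \textbf{11} (2011), 939--981.

\bibitem[Be97]{Be97}
Clemens Berger, \emph{Combinatorial models for real configuration spaces and $E_n$-operads}, Contemp. Math. \textbf{202} (1997), 37--52.

\bibitem[BF04]{BF04}
Clemens Berger, Benoit Fresse, \emph{Combinatorial operad actions on cochains}, Math. Proc. Cambridge Philos. Soc. \textbf{137} (2004), 135--174.

\bibitem[EM53]{EM53}
Samuel Eilenberg, Saunders Mac Lane, \emph{On the groups $H(\Pi,n)$. I}, Ann. of Math. (2) \textbf{58} (1953), 55--106.

\bibitem[FN62]{FN62}
Ralph Fox, Lee Neuwirth, \emph{The braid groups}, Math. Scand. \textbf{10} (1962), 119--126.

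\bibitem[Fra13]{Fra13}
John Francis, \emph{The tangent complex and Hochschild cohomology of $\mathcal E_n$-rings}, Compos. Math. \textbf{149} (2013), 430--480.

\bibitem[Fre09]{Fre09}
Benoit Fresse, \emph{Modules over operads and functors}, Lecture Notes in Mathematics \textbf{1967}, Springer, 2009.

\bibitem[Fre10]{Fre10}
Benoit Fresse, \emph{La cat\'egorie des arbres \'elagu\'es de Batanin est de Koszul}, arXiv:0909.5447.

\bibitem[Fre11]{Fre11}
Benoit Fresse, \emph{Iterated bar complexes of E-infinity algebras and homology theories}, Algebr. Geom. Topol. \textbf{11} (2011), 747--838.

\bibitem[FZ]{FZ}
Benoit Fresse, Stephanie Ziegenhagen, \emph{Iterated bar complexes and $E_n$-homology with coefficients}, arXiv:1412.6032.

\bibitem[GKRW]{GKRW}
S{\o}ren Galatius, Alexander Kupers, Oscar Randal-Williams, \emph{Cellular $E_k$-algebras}, arXiv:1805.07184.

\bibitem[GTZ]{GTZ}
Gr\'egory Ginot, Thomas Tradler, Mahmoud Zeinalian, \emph{Higher Hochschild cohomology, Brane topology and centralizers of $E_n$-algebra maps}, arXiv:1205.7056.

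\bibitem[LR11]{LR11}
Muriel Livernet, Birgit Richter, \emph{An interpretation of $E_n$-homology as functor homology}, Math. Z. \textbf{269} (2011), 193--219.

\bibitem[Qu70]{Qu70}
Daniel Quillen, \emph{On the (co-)homology of commutative rings}, Proc. Sympos. Pure Math. \textbf{17}, Amer. Math. Soc., 1970, 65--87.

\bibitem[Zi14]{Zi14}
Stephanie Ziegenhagen, \emph{$E_n$-cohomology as functor cohomology and additional structures}, Ph.D. thesis, Universit\"at Hamburg, 2014.

\end{thebibliography}
\end{document}
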